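# Rank aggregation under matroid prefix constraints: an approximation scheme, a dichotomy, and the optimal black-box ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ando and Yokoi showed how to find a closest ranking whose prescribed prefixes form a base of a flag matroid. For aggregating several rankings, they deduced approximation ratios 2+ε for one constrained prefix and 2.881 in general. We give a polynomial-time approximation scheme (PTAS) for one or two prefixes, and show that three prefixes admit none unless P = NP. For any number of prefixes we improve 2.881 to 2+ε. This last algorithm uses only a closest-feasible-ranking oracle, and the ratio 2 is optimal in that model.

## 1. Previous work and new results

Let E be a set of n candidates. The Kendall distance d(σ,τ) is the number of pairs that the rankings σ and τ order differently. Given votes π₁,…,πₘ, put

$$\operatorname{cost}(\sigma)=\frac1m\sum_{i=1}^m d(\sigma,\pi_i).$$

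A *flag matroid* is a sequence of matroids M₁,…,Mₛ on E, of ranks k₁<⋯<kₛ, in which each is a quotient of the next. This means

$$\operatorname{rk}_i(Y)-\operatorname{rk}_i(X)\le \operatorname{rk}_{i+1}(Y)-\operatorname{rk}_{i+1}(X)\qquad(X\subseteq Y\subseteq E).$$

The matroids are given by independence oracles. A ranking is *feasible* if its first kᵢ elements form a base of Mᵢ for every i. The problem Flag-Matroid-FRA asks for a feasible ranking σ\* of minimum cost, denoted OPT. The case s=1 is Matroid-FRA. It contains fair rank aggregation with group quotas on the top k positions.

**Best previous results.** Fair rank aggregation was introduced in [5,17], where the ratio obtained was 3. Chakraborty, Das, Dey and Yan [4] obtained 2+ε for top-k quotas. They also obtained 2.881 for every constraint under which a closest feasible ranking can be computed.

Ando and Yokoi [2] solved Flag-Matroid-FRA exactly for m=1, using at most ns independence queries. Using the methods of [4], they obtained 2+ε for s=1 and 2.881 for general s. They proved NP-hardness for s=1 and every fixed m≥2. To our knowledge these are the best previous bounds. The 2-approximation in [6] is for the footrule distance, and gives ratio 4 for the Kendall distance.

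**New results.**

**Theorem 1.** Flag-Matroid-FRA with s≤2 has a deterministic PTAS, with m part of the input. The quotient condition may be weakened to the condition that every independent set of M₁ is independent in M₂.

This improves the ratio 2+ε even for top-k quotas. A fully polynomial scheme would imply P = NP, because the problem is NP-hard and m·cost is a polynomially bounded integer. The restriction s≤2 is also necessary.

**Theorem 2.** For every fixed s≥3 there is ε₀>0 such that approximating Flag-Matroid-FRA within 1+ε₀ is NP-hard. This holds for two votes and explicitly represented binary matroids.

Now let 𝓕 be any nonempty set of feasible rankings. For rational β≥1, a *β-projection* is a map Π from rankings to 𝓕 with d(τ,Π(τ)) ≤ β·d(τ,σ) for all τ and all σ∈𝓕.

**Theorem 3.** Fix ε∈(0,1).

(a) A (1+β+ε)-approximate feasible ranking can be found in deterministic polynomial time with m+O(ε⁻²) calls to a β-projection. In particular, Flag-Matroid-FRA has a (2+ε)-approximation for arbitrary s.

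(b) Suppose a randomized algorithm accesses an arbitrary 𝓕 only through a 1-projection, and returns a (2−ε)-approximation with probability at least 1/2. Then it needs exp(Ω(ε²n)) calls in the worst case, even for m=2.

Finally, we sharpen the one-vote theorem of [2].

**Theorem 4.** For m=1, an optimal ranking can be found with n⌈log₂(s+1)⌉ independence queries. When s+1 divides n, every deterministic algorithm needs (n/2)log₂(s+1) queries in the worst case.

We do not determine the best ratio for flag matroids with s≥3, since Theorem 3(b) concerns general constraints. The exponent in the running time of Theorem 1 grows rapidly with 1/ε.

## 2. Tools

Let w(u,v) be the fraction of votes placing u before v, with w(v,v)=0. Placing u before v costs w(v,u), and cost(σ) is the sum of these pair costs. Note that |cost(σ)−cost(τ)| ≤ d(σ,τ).

We use the following published results.

**(T1) Feedback arc set** (Kenyon-Mathieu and Schudy [14], derandomized version). Fix b>0. For nonnegative weights f with b ≤ f(u,v)+f(v,u) ≤ 1 for all u≠v, there is a deterministic PTAS for minimizing $\sum_{u\text{ before }v}f(v,u)$ over all rankings.

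**(T2) Weak regularity** (Frieze and Kannan [10]; deterministic by [1]). Fix δ>0. Given a matrix w on W×W with entries in [0,1], one can compute in polynomial time a partition of W and a matrix w̄ with these properties. The number of classes is bounded in terms of δ, the matrix w̄ is constant on each product of two classes, and

$$\Big|\sum_{u\in S,\,v\in T}\big(w(u,v)-\bar w(u,v)\big)\Big|\le\delta|W|^2\qquad(S,T\subseteq W).$$

**(T3) Matroid polytopes** (see [16]). The base polytope is given by x≥0, x(S)≤rk(S) for all S, and x(E)=rk(E). At any of its points, the incidence vectors of a maximal chain of tight sets span those of all tight sets. Submodular minimization finds such a chain and provides a separation oracle. By Edmonds' theorem, the intersection of a base polytope with the independent-set polytope of another matroid is integral.

**(T4) Passing to a vertex** (see [12]). For a rational polytope with a polynomial-time separation oracle and inequalities of polynomial bit length, one can optimize linear functions in polynomial time. One can also write a given rational point x as a convex combination of vertices with positive coefficients. Given an affine objective, *passing to a vertex* means taking the cheapest vertex in this combination. It costs no more than x, and every valid inequality tight at x is tight at it.

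## 3. Rounding two nested fractional bases

Let P₁,P₂ be the base polytopes of two matroids on E. Write points of P₁×P₂ as $x=(x_{vi})$, with (v,i)∈E×{1,2}. An integral point is a pair of bases (B₁,B₂). Its *conflicts* are the elements of B₁∖B₂.

**Lemma 5.** Let x⁰∈P₁×P₂ be rational, with $x^0_{v1}\le x^0_{v2}$ for all v. Let A₁,…,Aᵣ be disjoint subsets of E×{1,2} with union A. Let ĉ be a rational affine function and let D>0. In polynomial time one can find an integral z∈P₁×P₂ such that:

1. ĉ(z)≤ĉ(x⁰), and z agrees with x⁰ wherever x⁰ is integral;
2. z has at most 4r+|A|/D conflicts;
3. $\sum_j|z(A_j)-x^0(A_j)|\le 2r(D+3)$.

The proof combines dimension counting, as in [11], with the idea of cutting long alternating paths, as in [3,7].

*Proof.* For C⊆E let

$$Q_C=\{x\in P_1\times P_2:\ x_{v1}\le x_{v2}\text{ for all }v\notin C\}.$$

Replacing each $x_{v2}$ by $1-x_{v2}$ turns $Q_C$ into the intersection of the base polytope of $M_1\oplus M_2^*$ with the independent-set polytope of a partition matroid. Hence $Q_C$ is integral. Let 𝓛 be the affine space defined by the r equations x(Aⱼ)=x⁰(Aⱼ).

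*Structure of a vertex.* Let x be a vertex of $Q_C\cap\mathcal L$, and let F be its set of fractional coordinates. In each matroid take a maximal chain of tight sets. Intersect the differences of consecutive sets with F, and call the nonempty intersections *cells*. The cells partition F. Each has an integral x-sum, and therefore at least two members.

A *link* is a set {(v,1),(v,2)}⊆F with v∉C and $x_{v1}=x_{v2}$.

Consider the space of vectors supported on F that sum to zero on each cell and are constant on each link. By (T3), a small move from x along any such vector stays in $Q_C$. As x is a vertex of $Q_C\cap\mathcal L$, this space has dimension at most r. So |F|−#cells−#links ≤ r. Doubling gives

$$\sum_{\text{cells }T}(|T|-2)+\#\{\text{members of }F\text{ in no link}\}\le 2r.\tag{1}$$

*Step 1.* Pass from x⁰ to a vertex x of $Q_\emptyset\cap\mathcal L$. Let H be the graph on F whose edges are the links and the two-element cells. Each node meets at most one edge of each kind. So the components are paths, possibly single nodes, and alternating cycles.

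Since |T|≤3(|T|−2) when |T|≥3, inequality (1) gives $\sum_{e\in F}(2-\deg e)\le6r$. Hence there are at most 3r paths.

A cycle has an even number of links, because exactly the links switch between the two copies of E. It has equally many cells. It therefore supports a ±1 vector that is constant on links and sums to zero on cells. These vectors have disjoint supports, so there are at most r cycles.

*Step 2.* Cut one link in every component that has a link. Then walk along each resulting path, and cut the next link whenever the current piece contains at least D members of A. Let C be the set of candidates whose links were cut. Then |C|≤4r+|A|/D, and every piece contains at most D+2 members of A.

*Step 3.* Pass from x to a vertex y of $Q_C\cap\mathcal L$. Tight inequalities remain tight. Thus y agrees with x outside F, sums to 1 on each two-element cell of x, and is constant on each uncut link. Consequently each piece is entirely integral or entirely fractional in y.

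Every piece contains a coordinate (v,i) with v∈C, unless it is a component of H without links. By (1) applied to y, at most 2r pieces of the first kind are fractional. By (1) applied to x, the pieces of the second kind have at most 2r nodes in total. So y has at most 2r(D+3) fractional coordinates in A.

*Step 4.* Pass from y to a vertex z of $Q_C$. It is integral, and its conflicts lie in C. It differs from y only where y is fractional, which gives property 3. Property 1 is preserved at every step. ∎

## 4. The approximation scheme: proof of Theorem 1

If s=1 and k₁=n, apply (T1). If s=1 and k₁<n, add the free matroid as M₂. We may thus assume s=2.

We isolate a window of O(√OPT) positions around k₁ and k₂. Inside it, weak regularity reduces the cost to constantly many counts. Few candidates cross its boundary, so their cost is nearly linear. Lemma 5 then finds suitable bases. The idea of pricing single-candidate moves against a nearby reference ranking comes from [13,14].

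### 4.1 Constants and guesses

Fix a rational θ∈(0,1/14]. Put Γ=2⌈exp(4/θ)⌉ and q=⌈16Γ²/θ⌉. Let r be four times the bound on the number of classes in (T2) for δ=1/(4q²). Put

$$K=4r+\lceil64r\Gamma^2/\theta\rceil,\qquad \gamma=\frac{\theta}{4K},\qquad \Delta_0=(84K\Gamma/\theta)^2 .$$

These constants depend only on θ. Each guess below has polynomially many possible values. The algorithm tries all combinations and returns the best feasible ranking found. We analyze the correct guesses.

**The reference ranking.** Guess Δ=⌈OPT⌉ and a vote ρ closest to σ\*. Then d(ρ,σ\*)≤Δ and cost(ρ)≤2Δ. If Δ<Δ₀, enumerate all rankings within distance Δ₀ of ρ; this finds an optimum. So assume Δ≥Δ₀. Then Δ≤2·OPT.

Relabel so that E=[n] and ρ is the identity. Let $p_v$ be the position of v in σ\*. For an integer k, let $X_k$ be the set of v for which exactly one of v≤k and $p_v\le k$ holds. Then

$$|X_k|\le2\sqrt\Delta,\qquad \sum_k|X_k|=\sum_v|p_v-v|\le2\Delta.\tag{2}$$

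Indeed, half of $X_k$ crosses k in each direction, and σ\* inverts every pair formed from the two halves. Also, $|p_v-v|$ is at most the number of inversions containing v. The second bound is the Diaconis–Graham inequality [8].

**The window.** Guess an integer R with

$$\sqrt\Delta\le R\le\Gamma\sqrt\Delta,\qquad \sum_{i=1}^2\big(|X_{k_i-R}|+|X_{k_i+R}|\big)\le\frac{\theta\Delta}{R}.\tag{3}$$

Such an R exists. By (2), the sums in (3) total at most 4Δ over all R≥1. On the other hand, the sum of 1/R from ⌈√Δ⌉ to ⌈exp(4/θ)⌉·⌈√Δ⌉ exceeds 4/θ.

Let

$$W=[n]\cap\big((k_1-R,k_1+R]\cup(k_2-R,k_2+R]\big).$$

Then |W|≤4R. We regard subsets of [n] both as sets of positions and as sets of candidates. The maximal integer intervals of W are the *inner zones*; there are at most two. The maximal integer intervals of [n]∖W are the *outer zones*.

The *layers* are the integer intervals L₁=(0,k₁], L₂=(k₁,k₂] and L₃=(k₂,n]. Every outer zone lies within one layer. Define ℓ\*(v) by $p_v\in L_{\ell^*(v)}$.

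**The classes.** Apply (T2) to w on W with δ=1/(4q²), and split the classes along the inner zones. This gives at most r/2 classes. For every class G and i∈{1,2}, guess

$$n_{G,i}=|\{v\in G:p_v\le k_i\}|.$$

**The long moves.** By (2), at most 2/γ candidates satisfy $|p_v-v|>\gamma\Delta$. Guess them and their positions, and put $I_v=\{p_v\}$ for each. For all other v put $I_v=[n]\cap[v-\gamma\Delta,v+\gamma\Delta]$. Thus $I_v$ is an interval of diameter at most 2γΔ containing $p_v$.

Let $J_v=\{j:L_j\cap I_v\ne\emptyset\}$. Since L₂ is nonempty, this is an interval in {1,2,3}.

**Lemma 6.** Let V⊆W. Applying a class-preserving permutation of V to the entries of an ordering of V changes the cost of the pairs in V by at most θΔ.

*Proof.* Split the ordering into q consecutive runs, each of size at most ⌈|V|/q⌉. At most |W|²/(2q) pairs lie inside runs. The cost of the other pairs is a sum of q terms $\sum_{S\times T}w$, where T is a run and S is the union of the later runs. Replacing w by w̄ changes this cost by at most |W|²/(4q), and the resulting sum is the same for both orderings. The total change is at most |W|²/q ≤ 16Γ²Δ/q ≤ θΔ. ∎

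### 4.2 A linear substitute for the cost

For v,p∈[n] define

$$b(v,p)=\sum_{u<p}w(v,u)+\sum_{u\ge p}w(u,v).$$

This is nonnegative and satisfies |b(v,p)−b(v,p′)|≤|p−p′|. Moreover, $\sum_v b(v,v)=2\operatorname{cost}(\rho)\le4\Delta$.

For a zone Z meeting $I_v$, and for $j\in J_v$, define

$$a(v,Z)=\min_{p\in Z\cap I_v}b(v,p),\qquad c(v,j)=\min_{Z:\ Z\cap I_v\cap L_j\ne\emptyset}\big(a(v,Z)+42R\cdot\mathbf 1[v\notin Z]\big).$$

The penalty 42R will pay for the errors caused by moving v out of its zone. The algorithm can compute these numbers from its guesses. The diameter bound on $I_v$ gives

$$|c(v,j)-c(v,j')|\le2\gamma\Delta+42R\qquad(j,j'\in J_v).\tag{4}$$

A *labelling* ℓ assigns to each v a label $\ell(v)\in J_v$. There is no restriction on how often a label is used. A ranking *follows* ℓ if the labels are nondecreasing along it. Put

$$c(\ell)=\sum_v c(v,\ell(v)),\qquad \kappa(\ell)=\sum_{G}\sum_{j=1}^3\Big||G\cap\ell^{-1}(j)|-|G\cap(\ell^*)^{-1}(j)|\Big|.$$

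**Lemma 7.** If c(ℓ)≤c(ℓ\*)+θΔ and κ(ℓ)≤θΔ/R, then some ranking following ℓ has cost at most OPT+100θΔ.

*Proof.* Let $Z_v$ be a zone attaining the minimum in c(v,ℓ(v)), and let $Z_v^*$ be the zone containing $p_v$. Let h be the number of v with $v\notin Z_v$, and let $h^*$ be the number with $v\notin Z_v^*$.

*Few candidates change zone.* A candidate with $v\notin Z_v^*$ crosses a boundary kᵢ±R. So (3) gives $h^*\le\theta\Delta/R$. The first hypothesis gives

$$\sum_v a(v,Z_v)+42Rh\le\sum_v a(v,Z_v^*)+42Rh^*+\theta\Delta.\tag{5}$$

Furthermore,

$$\sum_v a(v,Z_v^*)\le\sum_v b(v,p_v)\le\sum_v\big(b(v,v)+|p_v-v|\big)\le6\Delta.$$

Since a≥0, it follows that $h\le h^*+\Delta/(6R)$.

*Making the counts agree.* Let U₀ consist of the v with $v\notin Z_v$ or $v\notin Z_v^*$. For each class G, form a directed multigraph on {1,2,3} with an arc ℓ\*(v)→ℓ(v) for each v∈G∖U₀. Over all classes and nodes, the absolute differences between indegree and outdegree total at most κ(ℓ)+2|U₀|.

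The arcs therefore decompose into cycles, including loops, and at most (κ(ℓ)+2|U₀|)/2 simple paths. Each path has at most two arcs. Add the candidates on these paths to U₀, obtaining U. Then

$$|U|\le3(h+h^*)+\kappa(\ell)\le(7\theta+\tfrac12)\Delta/R\le R.\tag{6}$$

On V=W∖U, the labellings ℓ and ℓ\* use each label equally often in each class. Choose a class-preserving permutation φ of V with ℓ\*(φ(v))=ℓ(v).

*The ranking.* Give each v a key $t_v\in Z_v\cap L_{\ell(v)}$ as follows.

- If v∈V, put $t_v=p_{\varphi(v)}$. This lies in $Z_v$, because v and φ(v) belong to the same zone and neither is in U₀.
- If v∉U∪W, put $t_v=p_v$. Here $Z_v=Z_v^*$ is an outer zone, so it lies within $L_{\ell(v)}$.
- If v∈U and $Z_v$ is outer, let $t_v$ attain the minimum in $a(v,Z_v)$.
- If v∈U and $Z_v$ is inner, take any $t_v\in Z_v\cap L_{\ell(v)}$.

An inner zone has at most 4R positions. Hence $b(v,t_v)\le a(v,Z_v)+4R$ for all v∈U.

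Let σ sort the candidates by key, placing members of U first in ties. Then σ follows ℓ.

*Pairs avoiding U.* For v∉U, both $t_v$ and $p_v$ lie in the zone containing v, and they are equal if this zone is outer. So σ and σ\* agree on every pair avoiding U, except possibly pairs inside V. By Lemma 6, the cost of those pairs changes by at most θΔ.

*Pairs meeting U.* Let v∈U. If $u\notin U\cup W\cup X_{t_v-1}$, then u precedes v in σ exactly when $u<t_v$. The pair then costs exactly its term in $b(v,t_v)$. By (2), (3) and (6), at most R+4R+2R candidates u are excluded. So the pairs containing v cost at most

$$b(v,t_v)+7R\le a(v,Z_v)+11R$$

in σ. Similarly, the pairs {u,v} with u∉U cost at least

$$b(v,p_v)-|U|-|X_{p_v-1}|\ge a(v,Z_v^*)-3R$$

in σ\*. These latter sets of pairs are disjoint for different v∈U.

Sum over v∈U, recall that $Z_v=Z_v^*$ outside U, and apply (5) and (6):

$$\begin{aligned}
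\operatorname{cost}(\sigma)-\mathrm{OPT}
&\le\theta\Delta+\sum_v\big(a(v,Z_v)-a(v,Z_v^*)\big)+14R|U|\\
&\le2\theta\Delta+42R(h^*-h)+42R(h+h^*)+14R\kappa(\ell)\\
&=2\theta\Delta+84Rh^*+14R\kappa(\ell)\ \le\ 100\theta\Delta.\qquad\blacksquare
\end{aligned}$$

### 4.3 Finding the bases

Set c(v,j)=0 for $j\notin J_v$. Minimize

$$\hat c(x)=\sum_v\big[c(v,1)x_{v1}+c(v,2)(x_{v2}-x_{v1})+c(v,3)(1-x_{v2})\big]$$

over x∈P₁×P₂, subject to the following constraints:

- $x_{v1}\le x_{v2}$ for all v;
- $x_{vi}=1$ if $\max J_v\le i$, and $x_{vi}=0$ if $\min J_v>i$;
- $\sum_{v\in G}x_{vi}=n_{G,i}$ for all classes G and i∈{1,2}.

Guesses for which this program is infeasible are discarded. For the correct guesses, the two prefixes of σ\* give a feasible point of value c(ℓ\*).

Apply Lemma 5 to an optimal point. Use the sets G×{i}, padded with empty sets to make r sets, and take D=θΔ/(8rR). Since |A|≤8R, we obtain bases B₁,B₂ with at most 4r+64rR²/(θΔ) ≤ K conflicts.

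Define ℓ to be 1 on B₁, 2 on B₂∖B₁, and 3 elsewhere. The fixed coordinates ensure that $\ell(v)\in J_v$ for all v, and that $J_v=\{1,2,3\}$ for every conflict v.

We check the hypotheses of Lemma 7. A conflict contributes c(v,1)−c(v,2)+c(v,3) to ĉ. Every other candidate contributes c(v,ℓ(v)). By (3), (4) and Δ≥Δ₀,

$$c(\ell)\le c(\ell^*)+K(2\gamma\Delta+42\Gamma\sqrt\Delta)\le c(\ell^*)+\theta\Delta.$$

The class counts of B₁ and B₁∪B₂ differ from the numbers $n_{G,i}$ by at most 2r(D+3)+K in total. Each of these counts enters the counts of two labels. Hence

$$\kappa(\ell)\le4r(D+3)+2K\le\frac{\theta\Delta}{2R}+5K\le\frac{\theta\Delta}{R},$$

where the last step uses θΔ/(2R) ≥ θ√Δ/(2Γ) ≥ 42K. By Lemma 7, some ranking σ following ℓ has cost at most OPT+100θΔ.

**Removing the conflicts.** Since B₁ is independent in M₂, the algorithm can extend it to a base B₂′ of M₂ with B₁⊆B₂′⊆B₁∪B₂.

If there is no conflict, σ has prefixes B₁ and B₂′ already. Otherwise some $I_v$ meets both L₁ and L₃, so k₂−k₁≤2γΔ. The block of σ with label 2 then has at most 2γΔ+K members. Move the at most K members of B₂∖B₂′ to the end of that block. This costs at most K(2γΔ+K)≤θΔ.

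In either case, some ranking with prefixes B₁ and B₂′ has cost at most OPT+101θΔ.

**The output.** The algorithm orders each of B₁, B₂′∖B₁ and E∖B₂′ by (T1) with ratio 1+θ, and concatenates the three orderings. The result is feasible, whether or not the guesses were correct. The cost of pairs in different parts is fixed by the prefixes. So for the correct guesses the result costs at most

$$(1+\theta)(\mathrm{OPT}+101\theta\Delta)\le(1+\theta)(1+202\theta)\,\mathrm{OPT}.$$

Taking θ small proves Theorem 1. ∎

## 5. Three prefixes: proof of Theorem 2

An instance of three-dimensional matching consists of disjoint sets Y₁,Y₂,Y₃ of N points each and a set of triples T⊆Y₁×Y₂×Y₃. Petrank [15] proved the following for some δ>0, on instances where each point lies in a bounded number of triples. It is NP-hard to distinguish instances with a perfect matching from those in which every matching has at most (1−δ)N triples.

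Thus |T|=O(N). We may assume that every point lies in a triple.

**The matroids.** Build a matrix over GF(2) with one row for each point, and further private rows as described below. Its columns are the candidates:

- the incidence vectors of the triples in T;
- for i=1,2, a set Uᵢ consisting of the N unit vectors of the rows Yᵢ;
- four sets F₁,…,F₄ of N columns each and, if s>3, single columns f₄,…,fₛ. Each of these columns is the unit vector of its own private row.

Let M₁ be the column matroid of the rows Y₁. For M₂, add the rows Y₂ and the private rows of F₁∪F₂. For M₃, add the rows Y₃ and the private rows of F₃∪F₄. For Mⱼ with j>3, add the private row of fⱼ.

Each of these matrices has full row rank, so k₁=N, k₂=4N and k₃=7N. For column sets X⊆X′, deleting rows maps span(X′)/span(X) onto the corresponding quotient space. Hence the sequence is a flag matroid.

**The votes.** Fix an order within each set, and form the list

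$$\Lambda=F_1\,U_1\,F_2\,F_3\,U_2\,F_4\,f_4\cdots f_s.$$

The votes are $\pi_1=T\,\Lambda$ and $\pi_2=\Lambda\,T^{\mathrm{rev}}$. They agree exactly on the pairs inside Λ. Therefore

$$\operatorname{cost}(\sigma)=C_0+e(\sigma),$$

where C₀=d(π₁,π₂)/2=O(N²), and e(σ) counts the pairs of Λ inverted by σ.

**Completeness.** Let S be a perfect matching, and consider the ranking S Λ (T∖S). The columns S span the coordinates Y₁ in M₁. Modulo U₁, they span the coordinates Y₂ in M₂. Modulo U₁∪U₂, they span the coordinates Y₃ in M₃. Each prescribed prefix also contains the required private columns. So the ranking is feasible, and its cost is C₀.

**Soundness.** Let σ be feasible, with first three prescribed prefixes B₁⊂B₂⊂B₃. The columns F₁∪F₂ are loops of M₁ and coloops of M₂, so they lie in B₂∖B₁. Likewise F₃∪F₄⊆B₃∖B₂.

Call u∈Uᵢ *misplaced* if u∉Bᵢ₊₁∖Bᵢ, and let z be the number of misplaced columns. A misplaced column is inverted with all N members of one of the two sets adjacent to Uᵢ in Λ. Thus e(σ)≥zN.

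Let S=T∩B₃. The set B₃ contains F₁,…,F₄ and at least 2N−z members of U₁∪U₂. So |S|≤N+z.

For i≤3, every row in Yᵢ has a nonzero entry in some column of the base Bᵢ. That column is either a triple of S or, when i≤2, a misplaced unit vector of Uᵢ. Hence S covers at least N−z points of each Yᵢ.

For each point covered by S, mark all but one of the triples of S through it. At most 3(|S|−N+z) triples are marked. The unmarked triples form a matching of size at least

$$3(N-z)-2|S|\ge N-5z.$$

In a no-instance this forces z≥δN/5, so OPT≥C₀+δN²/5. Since C₀=O(N²), this is a constant-factor gap. ∎

## 6. Arbitrary constraints: proof of Theorem 3

### 6.1 The algorithm

For distributions μ,ν on rankings, let d(μ,ν) be the expected distance between independent samples. We identify a ranking with its point mass. The triangle inequality remains valid.

Let $w_\nu(u,v)$ be the probability that u precedes v under ν. A pair with probabilities p and p′ under μ and ν contributes p+p′−2pp′ ≥ |p−p′| to d(μ,ν). Summing over pairs gives the standard negative-type inequality

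$$2d(\mu,\nu)-d(\mu,\mu)-d(\nu,\nu)=2\sum_{\{u,v\}}\big(w_\mu(u,v)-w_\nu(u,v)\big)^2\ge0.\tag{7}$$

From now on μ is the uniform distribution on the votes. Put V=d(μ,μ), so that V≤2·OPT. For every ranking τ,

$$\operatorname{cost}(\Pi(\tau))\le\operatorname{cost}(\tau)+\beta\,d(\tau,\sigma^*).\tag{8}$$

If V=0, all votes are equal and projecting one of them suffices. Otherwise we construct a distribution ν, project every vote and every ranking in the support of ν, and return the best result.

Put α=2+1/β∈(2,3] and θ=ε/4. Define

$$\Phi(\nu)=\alpha\,d(\mu,\nu)-\tfrac12d(\nu,\nu),\qquad g_\nu(\xi)=\alpha\,d(\mu,\xi)-d(\nu,\xi).$$

Starting from ν=μ, we decrease Φ by Frank–Wolfe steps [9]. By (7),

$$\Phi(\nu)\ge(\alpha-1)d(\mu,\nu)+V/2,$$

with equality at ν=μ. So d(μ,ν)≤V throughout, and Φ can decrease by at most 2V in total.

**Finding a direction.** We claim that one can find a ranking τ with

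$$g_\nu(\tau)\le\min_\sigma g_\nu(\sigma)+\theta V,\tag{9}$$

where the minimum is over all rankings. Use the weights

$$f(u,v)=\alpha w_\mu(u,v)-w_\nu(u,v)+|w_\mu(u,v)-w_\nu(u,v)|.$$

They are nonnegative, and f(u,v)+f(v,u)∈[1,4]. The f-cost of σ equals $g_\nu(\sigma)$ plus a constant that is at most d(μ,ν)≤V. Averaging over ν shows that the minimum f-cost is at most $g_\nu(\nu)+V\le4V$. Applying (T1) to f/4 with ratio 1+θ/4 gives (9).

**The iteration.** Stop if $g_\nu(\tau)\ge g_\nu(\nu)-\theta V$. Otherwise replace ν by ν′=(1−η)ν+ητ, where η=θ/8.

When a step is taken, the triangle inequality gives

$$(\alpha-1)d(\mu,\tau)-V\le g_\nu(\tau)<g_\nu(\nu)\le\alpha V.$$

Thus d(μ,τ)≤3V and d(ν,τ)≤4V. Expanding Φ, we get

$$\begin{aligned}\Phi(\nu')-\Phi(\nu)&=\eta\big(g_\nu(\tau)-g_\nu(\nu)\big)+\eta^2\big(d(\nu,\tau)-\tfrac12d(\nu,\nu)\big)\\&\le-\eta\theta V+4\eta^2V=-\theta^2V/16.\end{aligned}$$

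There are therefore at most 32/θ² steps. Each adds at most one ranking to the support.

**The ratio.** At termination, (9) and (7) give

$$\alpha\,\mathrm{OPT}-d(\nu,\sigma^*)\ge\alpha\,d(\mu,\nu)-d(\nu,\nu)-2\theta V\ge\tfrac1\beta d(\mu,\nu)+V-2\theta V.$$

Multiplying by β and rearranging,

$$\beta V+d(\mu,\nu)+\beta\,d(\nu,\sigma^*)\le(2\beta+1)\mathrm{OPT}+2\beta\theta V.\tag{10}$$

Let ALG be the cost of the output. Averaging (8) over μ and over ν gives

$$\mathrm{ALG}\le V+\beta\,\mathrm{OPT},\qquad \mathrm{ALG}\le d(\mu,\nu)+\beta\,d(\nu,\sigma^*).$$

Add β times the first inequality to the second, and use (10):

$$(1+\beta)\mathrm{ALG}\le(1+\beta)^2\,\mathrm{OPT}+2\beta\theta V.$$

Since V≤2·OPT, we obtain ALG≤(1+β+4θ)OPT=(1+β+ε)OPT.

For flag matroids, the algorithm of [2] is a polynomial-time 1-projection. This proves part (a). ∎

### 6.2 The lower bound

Let n=2N, with N large, and call the pairs {2j−1,2j} *special*. Let π₁ be the identity, and obtain π₂ by swapping every special pair. Then cost(σ)=N/2+e(σ), where e(σ) counts the inverted nonspecial pairs.

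Put t=⌊(1−ε/2)N/2⌋ and 𝓕₀={σ : e(σ)≥t}.

Every ranking τ is within distance t of 𝓕₀. To see this, suppose e(τ)<t. The values ⌈v/2⌉ cannot be nonincreasing along τ, since then all 2N(N−1) nonspecial pairs would be inverted. So some adjacent swap increases e by one, and we repeat.

Choose σ\* by swapping each special pair of π₁ independently with probability 1/2. Let 𝓕=𝓕₀∪{σ\*}. Then OPT=N/2, and every other feasible ranking costs at least N/2+t>(2−ε)OPT. So a successful algorithm must output σ\*.

Let the oracle return the lexicographically first closest member of 𝓕. Unless d(τ,σ\*)≤t, its answer to τ is the same as for 𝓕₀. For fixed τ, the number of special pairs on which τ and σ\* disagree is binomial with parameters N and 1/2. By Hoeffding's inequality,

$$\Pr[d(\tau,\sigma^*)\le t]\le\exp(-\varepsilon^2N/8).$$

Consider an algorithm making at most Q calls, and fix its random bits. When it receives the answers for 𝓕₀, its queries and output do not depend on σ\*. By a union bound over those queries, its run on 𝓕 outputs σ\* with probability at most

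$$Q\exp(-\varepsilon^2N/8)+2^{-N}.$$

Success probability 1/2 therefore requires Q=exp(Ω(ε²n)). This proves part (b). ∎

## 7. One vote: proof of Theorem 4

Ando and Yokoi [2] prove that the optimum is obtained as follows. Compute the greedy base Bᵢ of each Mᵢ in the order of the vote. Then list B₁, B₂∖B₁, …, E∖Bₛ, each in that order.

Run the s greedy algorithms simultaneously. Let v be the next candidate and let S be the set already scanned. Algorithm i accepts v exactly when rkᵢ(S∪{v})−rkᵢ(S)=1. One independence query, on its current set together with v, tests this.

As observed in [2], the quotient condition makes the accepting indices a final segment of {1,…,s}. There are s+1 possible segments, so binary search identifies the right one with ⌈log₂(s+1)⌉ queries. This proves the upper bound.

For the lower bound, take kᵢ=in/(s+1). Every chain B₁⊂⋯⊂Bₛ with these sizes defines a flag matroid by rkᵢ(X)=|X∩Bᵢ|. Any feasible ranking determines the chain.

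Split E into groups of size s+1, and distribute each group bijectively among the s+1 layers. This shows that the number of chains is at least

$$\big((s+1)!\big)^{n/(s+1)}\ge(s+1)^{n/2}.$$

Each query returns one bit, so (n/2)log₂(s+1) queries are necessary. ∎
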